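\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}} \def\KK{{\mathbb K}}
\def\cA{{\mathcal A}} \def\cP{{\mathcal P}} \def\ft{{\mathfrak t}}
\def\eps{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sg}[1]{\langle #1\rangle}

\title{Sylvester-type matrices of almost optimal size\\
for homogeneous and multihomogeneous resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Sylvester-type resultant matrix cannot be smaller than the degree of the
resultant. Macaulay's matrix, and the general constructions that extend it,
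can exceed this bound by a factor exponential in the number $n$ of variables.
We show that the exponential loss is unnecessary. Every unmixed
multihomogeneous resultant, in particular the classical resultant of $n+1$
forms of degree $d$, is the greatest common divisor of the maximal minors of a
pure Sylvester matrix whose size is $e^{o(n)}$ times the degree of the
resultant. The estimate is uniform in the degrees and in the partition of the
variables. For $n+1$ quadrics, the size drops from Macaulay's $4^{n+o(n)}$ to
$2^{n+o(n)}$, and the base $2$ is best possible. The matrices are obtained by
bounding partial degrees of the multipliers. Their correctness rests on a
vanishing theorem for the Koszul homology of generic overconstrained systems,
which we prove without assuming Fr\"oberg's conjecture. We conclude with two
examples.
\end{abstract}

\section{Introduction}\label{Sintro}

Resultant matrices reduce elimination to linear algebra, and their size governs
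the cost of using them. This paper considers $n+1$ polynomials
$f_0,\dots,f_n$ of the same multidegree $(d_1,\dots,d_r)$ on
$\PP^{l_1}\times\dots\times\PP^{l_r}$, where $n=l_1+\dots+l_r$. Their resultant
$R$ has degree
$$
D=\binom{n}{l_1,\dots,l_r}d_1^{l_1}\cdots d_r^{l_r}
$$
in the coefficients of each $f_i$. The simplest resultant matrices are those of
{\em pure Sylvester type}. They express a map
$(g_0,\dots,g_n)\mapsto\sum g_if_i$ in monomial bases, so every nonzero entry
is an input coefficient. If a minor of such a matrix is a nonzero multiple of
$R$, then its size is at least $\deg R=(n+1)D$. The basic question is how
closely this bound can be approached.

Sturmfels and Zelevinsky \cite{StZe} showed that it is attained when
$\min\{l_k,d_k\}=1$ for every $k$. Our starting point is the work of
Dickenstein and Emiris \cite{DiEm}, who treated all other multihomogeneous
systems. They found the smallest Sylvester matrices arising from the Weyman
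complexes of \cite{WeZe}, where the multipliers $g_i$ range over all
polynomials of some multidegree. For $r=1$ their optimum is Macaulay's matrix
\cite{Mac}, of size $\binom{(n+1)d}{n}$. For fixed $d\ge2$ this exceeds $\deg R$
by the factor
$$
\Bigl(\frac d{d-1}\Bigr)^{(d-1)n+o(n)},
$$
whose exponential rate increases from $2^n$ for quadrics towards $e^n$. Thus
all but an exponentially small part of the degree of a Macaulay determinant
belongs to its extraneous factor.

Our main result, Theorem~\ref{Tmain}, removes this exponential factor.
{\em For every $\eps>0$ there is a constant $c_\eps$ such that every unmixed
multihomogeneous resultant is the greatest common divisor of the maximal minors
of a pure Sylvester matrix with at most
$$
c_\eps\,e^{\eps n}\,D
$$
rows and columns.} The constant does not depend on $r$, the $l_k$ or the $d_k$.
As with Macaulay's matrix, one maximal minor has degree exactly $D$ in $f_0$,
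so its extraneous factor does not involve $f_0$. The result is asymptotic, and
we make no claim of a large saving for small $n$.

The construction has three steps. First, we bound the degrees in which a
generic overconstrained system has Koszul homology. Second, we apply this bound
to the restrictions of $f_0,\dots,f_n$ to a flag of coordinate subspaces. It
shows that Macaulay's matrix may be cut down to the monomials satisfying
explicit bounds on partial degrees, and only $e^{o(n)}d^n$ monomials survive.
Third, the multilinear formula of \cite{StZe} assembles these matrices into one
for any product of projective spaces.

Let us compare with earlier work. The matrices of Canny and Emiris \cite{CaEm}
extend Macaulay's to arbitrary supports, and the corresponding quotient formula
is proved in \cite{DJS}. Incremental and greedy variants \cite{EmCa,ChEm} often
yield smaller matrices, but we know of no bound for them comparable to ours;
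see \cite{CEK} for a recent survey. The hybrid matrices of Jouanolou \cite{Jou}
and of D'Andrea and Dickenstein \cite{DADi} contain coefficients of the
Bezoutian. They are smaller than Macaulay's but still exponentially larger than
$\deg R$, with size about $2.598^n$ for quadrics. Exact determinantal formulae
are known in low dimension and for special degrees \cite{WeZe,Khe,ESW}. In
general, the Ulrich bundles of \cite{ESW} give only a high power of the
resultant.

The first step is related to Fr\"oberg's conjecture \cite{Fro}, whose present
state is described in \cite{BDL}. For quadrics, our bound is the leading term of
the degree of regularity computed in \cite{BFSY} under the hypothesis of
semi-regularity. We know of no published unconditional proof of the bound, so
we give a complete one. That fixing some variables lowers the required degree
is the idea behind the FXL method \cite{CKPS}; see also \cite{Diem}. The shape
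of our sets of monomials was suggested by Moreno-Soc\'{\i}as' conjecture on
generic initial ideals \cite{MoSo}. Neither conjecture is assumed.

The paper is organized as follows. The next section isolates the property that
a set of multipliers must have. Section~\ref{Smean} proves three inequalities
for Hilbert functions, and Section~\ref{Sover} derives from them the degree
bounds for overconstrained systems. Sections~\ref{Shom} and~\ref{Smulti}
construct the matrices in the homogeneous and the multihomogeneous case
respectively. Section~\ref{Sex} contains two examples.

\section{Preliminary observations}\label{Sprelim}

We work over an algebraically closed field $\KK$ of characteristic zero. Fix a
{\em type} $(l_1,\dots,l_r;d_1,\dots,d_r)$ of positive integers, and let $\cA$
be the set of monomials of multidegree $(d_1,\dots,d_r)$. The resultant $R$ is
the irreducible polynomial in the coefficients of $f_0,\dots,f_n\in\sg\cA$
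that vanishes exactly when they have a common root. It is homogeneous of degree
$D$ in each $f_i$ \cite[Ch.~13]{GKZ}. Here $\sg{\ }$ denotes linear span.

A nonempty set $E$ of monomials of a common multidegree defines the Sylvester
map
\begin{equation}\label{Esyl}
\sg E^{\,n+1}\longrightarrow\sg{E\cA},\qquad
(g_0,\dots,g_n)\longmapsto\sum_{i=0}^n g_if_i .
\end{equation}
Its matrix has $|E\cA|$ rows and $(n+1)|E|$ columns.

\begin{definition}\label{Dadm}
The set $E$ is {\em admissible} if there exist $f_0,\dots,f_n\in\sg\cA$ and a
subset $E'\subset E$ with $|E'|\le D$ such that
$$
\sg{E\cA}=f_0\sg{E'}+f_1\sg E+\dots+f_n\sg E .
$$
\end{definition}

\begin{lemma}\label{Ladm}
If $E$ is admissible, then (\ref{Esyl}) is generically surjective and $R$ is
the greatest common divisor of its maximal minors. Some nonzero maximal minor
has degree exactly $D$ in the coefficients of $f_0$.
\end{lemma}

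\begin{proof}
By definition, some minor of size $|E\cA|$ is nonzero and has degree at most
$D$ in $f_0$. If the $f_i$ have a common root with nonzero coordinates,
evaluation at this root is a nonzero functional killing the image of
(\ref{Esyl}). Such systems are dense in $\{R=0\}$. Hence $R$ divides the
greatest common divisor $G$ of the maximal minors. Permuting the $f_i$ permutes
the columns, so $G$ has the same degree in every $f_i$. This degree is at most
$D$, so $G=R$ up to a constant.
\end{proof}

\begin{example}\label{Emac}
For $r=1$, {\em Macaulay's set} of all monomials of degree $n(d-1)$ in
$x_0,\dots,x_n$ is admissible. Take $f_i=x_i^d$, and let $E'$ consist of the
monomials in which $x_1,\dots,x_n$ all have exponent less than $d$.
\end{example}

\section{Weighted mean degrees}\label{Smean}

Fix $d\ge2$. In this section, algebras are nonzero, standard graded and of
finite dimension over $\KK$. Their modules and quotients are graded and of
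finite dimension. For $z>0$, put
$$
|A|_z=\sum_m z^m\dim A_m,\qquad
\av_z(A)=\frac1{|A|_z}\sum_m m\,z^m\dim A_m .
$$
So $\av_z(A)$ is the expected degree of an element of a homogeneous basis, drawn
with probability proportional to $z^{\deg}$. It is nondecreasing in $z$, since
its derivative with respect to $\log z$ is a variance.

\begin{definition}
For an algebra $M$, let $\mu_z(M)$ be the maximum of $\av_z(A)$ over all
quotient algebras $A$ of $M$.
\end{definition}

This is a maximal slope, in the spirit of the stability of quiver
representations \cite{King}. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] An $M$-module generated in degree $0$ has a filtration whose factors
are quotient algebras of $M$. So its Hilbert function satisfies every
homogeneous linear inequality that holds for all those quotients.
\item[(F2)] Let $Q$ be a multigraded quotient of $M_1\otimes\dots\otimes M_q$.
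Every graded quotient of $Q$ has the same Hilbert function as a multigraded
one. To see this, pass to the initial ideal for the lexicographic order on
multidegrees.
\end{itemize}
In a multigraded quotient of $M_1\otimes\dots\otimes M_q$, fixing all degrees
except the $i$-th gives an $M_i$-module generated in degree $0$. We call it an
{\em $i$-slice}.

\begin{lemma}\label{Ltensor}
{\rm(a)} $\mu_z(M_1\otimes\dots\otimes M_q)\le\sum_i\mu_z(M_i)$.

{\rm(b)} Given $M_0$ and $z$, there is a constant $C$ with the following
property. If $\nu\ge a\,\mu_z(M_0)$ and $P=Ca$, then every quotient $A$ of
$M_0^{\otimes a}$ satisfies
\begin{equation}\label{Eexp}
z^m\dim A_m\le P\,z^{m'}\dim A_{m'}\qquad\text{for all integers }m\ge m'\ge\nu .
\end{equation}
\end{lemma}

\begin{proof}
By (F2) we need only consider multigraded quotients. Part (a) follows by
applying (F1) to their slices.

For (b), put $\mu=\mu_z(M_0)$. Consider an $i$-slice of $A$, with Hilbert
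function $\sigma$, and let $\rho$ be the sum of its fixed degrees. We claim that
$$
\sum_{j>m'-\rho}(j-\mu)\,z^{j+\rho}\sigma(j)\le C\,z^{m'}\sigma(m'-\rho)
$$
for some $C\ge1$ depending only on $M_0$ and $z$. If $\rho>m'$, the sum runs
over all degrees and is at most $0$ by (F1). Otherwise, use the facts that
$\sigma(j)\le\sigma(m'-\rho)\dim M_0$ and that $j$ is bounded by the top degree
of $M_0$. Summing over all $i$ and all $i$-slices gives
$$
\sum_{m>m'}(m-a\mu)\,z^m\dim A_m\le Ca\,z^{m'}\dim A_{m'} .
$$
Every coefficient $m-a\mu$ on the left is at least $1$, so (\ref{Eexp}) follows.
\end{proof}

The next lemma says that an element shared by two tensor factors is counted
twice in part (a).

\begin{lemma}\label{Lshared}
Let $A$ be a quotient of $M'\otimes M''$. Let $\ft\subset A$ be an ideal
generated by elements of degree $d$, each lying both in the image of $M'$ and in
the image of $M''$. Then
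$$
\av_z(A)+d\sum_{k\ge1}\frac{|\ft^k|_z}{|A|_z}\le\mu_z(M')+\mu_z(M'').
$$
\end{lemma}

\begin{proof}
Consider the decreasing filtrations $F^a=M'_{\ge a}A$ and $G^b=M''_{\ge b}A$.
Each $A_m$ has a basis adapted to both. Let $a$ and $b$ denote the orders of a
basis element in the two filtrations. The algebra $\operatorname{gr}_FA$ is a
bigraded quotient of $M'\otimes M''$, with first degree $a$. By (F1) applied to
its slices, the $z$-weighted mean of $a$ is at most $\mu_z(M')$. Likewise, the
mean of $b$ is at most $\mu_z(M'')$.

For $k\ge0$, the space $(\ft^k)_m$ is spanned by products of $k$ generators of
$\ft$ with elements of $M'_{a_0}$ and $M''_{b_0}$, where $a_0+b_0+kd=m$. Such a
product lies in $F^{a_0+kd}\cap G^{b_0+kd}$. Hence at least $\dim(\ft^k)_m$
basis elements of $A_m$ satisfy $a+b\ge m+kd$; for $k=0$ this means all of
them. So the mean of $a+b$ is at least the left-hand side.
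\end{proof}

The last lemma shows that (\ref{Eexp}) forces powers of a generic ideal to be
large. It is related to Lech's notion of independence \cite{Lech} and to the
theorem of Eakin and Sathaye \cite{EaSa}.

\begin{lemma}\label{Lgeneric}
Suppose that all quotients of $M$ satisfy (\ref{Eexp}), with $\nu\ge0$. Let $V$
be an $M$-module generated in degree $0$, and let $T$ be the ideal generated by
generic $t_1,\dots,t_K\in M_d$. Put $w_k=\binom{K+k-1}{k}z^{kd}$. Then, for
$0\le k\le k_0$ and $m\ge\nu+k_0d$,
$$
\dim(T^kV/T^{k+1}V)_m\le P\,\frac{w_k}{w_{k_0}}\,\dim V_m .
$$
\end{lemma}

\begin{proof}
Let $\cP=\KK[\xi_1,\dots,\xi_K]$, and let $M$ act on the dual $V^*$ by
contraction. Define
$$
\Phi_k=\Bigl\{\sum_{|\alpha|=k}\frac{\xi^\alpha}{\alpha!}\otimes t^\alpha\phi
\;:\;\phi\in V_m^*,\ T^{k+1}\phi=0\Bigr\}\subset\cP_k\otimes V^*_{m-kd}.
$$
Its dimension is $\dim(T^kV/T^{k+1}V)_m$. We claim that
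$(\xi_i\otimes u)\Phi_k\subset\Phi_{k+1}$ for every $u\in M_d$.

Indeed, near the generic point $(t_1,\dots,t_K)$, the solutions of
$T^{k+1}\phi=0$ form a vector bundle. So a solution $\phi$ extends to first
order when $t_i$ moves in the direction $u$. Its derivative $\phi'\in V_m^*$
satisfies
$$
t^\beta\phi'=-\beta_i\,u\,t^{\beta-{\bf e}_i}\phi\qquad(|\beta|=k+1).
$$
Hence $T^{k+2}\phi'=0$. The element of $\Phi_{k+1}$ defined by $-\phi'$ is
$\xi_i\otimes u$ times the element of $\Phi_k$ defined by $\phi$, which proves
the claim.

It follows that $\Phi_{k_0}\supset\cP_{k_0-k}U$, where
$U=M_{(k_0-k)d}\,\Phi_k\subset\cP_k\otimes V^*_{m-k_0d}$. The $M$-submodule of
$\cP_k\otimes V^*$ generated by $\Phi_k$ is dual to a module generated in degree
$0$. So (\ref{Eexp}) and (F1) give
$$
\dim U\ge P^{-1}z^{(k_0-k)d}\dim\Phi_k .
$$
Moreover, multiplying a subspace of $\cP_j\otimes V^*_{m-k_0d}$ by $\cP_1$
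multiplies its dimension by at least $(K+j)/(j+1)$. To check this, pass to
leading terms and let each monomial $\xi^\alpha$ send weight $\alpha_i+1$ to
$\xi^\alpha\xi_i$. Each monomial then sends $K+j$ and receives at most $j+1$.
Altogether, $\dim V_m\ge\dim\Phi_{k_0}\ge P^{-1}(w_{k_0}/w_k)\dim\Phi_k$.
\end{proof}

\section{Degree bounds for overconstrained systems}\label{Sover}

For $0<z<1$ and real numbers $0\le s\le N$, put
\begin{equation}\label{Etau}
\psi_k(z)=\frac{kz^k}{1-z^k},\qquad
\tau_d(N,s)=\sup_{0<z<1}\bigl(s\,\psi_1(z)-N\psi_d(z)\bigr).
\end{equation}
We shall show that $N$ generic forms of degree $d$ in $s$ variables generate all
forms of degree slightly above $\tau_d(N,s)$. We start from the equations
$x_i^d$ and repeatedly add a small proportion of new ones.

\begin{definition}
A {\em block} is a quotient of $\KK[x_1,\dots,x_s]$, $s\ge1$, by forms of degree
$d$, called its equations, among which are $x_1^d,\dots,x_s^d$. A continuous
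function $u:(0,\infty)\to[0,\infty)$ is {\em attainable at density $\alpha$} if
the following holds. For every finite set $Z\subset(0,\infty)$ and every
$\delta>0$, some block $M$ with $s$ variables and at most $\alpha s$ equations
satisfies $\mu_z(M)\le(u(z)+\delta)s$ for all $z\in Z$.
\end{definition}

A block has dimension at most $d^s$, and a tensor product of blocks is a block.

\begin{proposition}\label{Pstep}
Let $\kappa>0$, $0<\eta<1/4$ and $\omega=1+\eta$. Let $u$ be attainable at
density $\alpha$. Let $Y$ be a positive continuous function such that, for all
$z>0$,
\begin{equation}\label{Ehyp}
\Bigl(\frac z{\omega^2}\Bigr)^d\,\frac{1+Y(z)}{Y(z)}\ge1,\qquad
u(z)-u(z/\omega)\ge\frac{3\kappa d\,Y(z)}{\eta}.
\end{equation}
Then $u-\kappa(1-4\eta)dY$ is attainable at density $\alpha+\kappa$.
\end{proposition}

\begin{proof}
Fix $Z$ and $\delta$. For each $z\in Z$ choose $z<z_1<z_2<z_3$ with
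$u(z_3)\le u(z)+\delta$. Choose a block that attains $u$ within $\delta$ at all
the points $z/\omega$ and $z_3$. Let $M$ be a high tensor power of it, with $s$
variables. We let $s\to\infty$; no implied constant depends on $s$. Put
$K=\lfloor\kappa s\rfloor$ and, for a given $z\in Z$,
$$
\nu=(u(z)+2\delta)s,\quad \nu'=(u(z/\omega)+\delta)s,\quad
k_0=\lfloor Y(z)K\rfloor,\quad k_1=\lfloor(1-\eta)k_0\rfloor .
$$
By Lemma~\ref{Ltensor}, $\mu_{z_2}(M)\le\nu$. By the same lemma, the quotients
of $M$ satisfy (\ref{Eexp}) for both pairs $(z_3,\nu)$ and $(z/\omega,\nu')$,
with $P=O(s)$.

Apply Lemma~\ref{Lgeneric} at $z/\omega$. For $i<k_0$ and large $s$, the first
inequality in (\ref{Ehyp}) gives
$w_{i+1}/w_i\ge\omega^d(1-1/K)\ge\omega$. So there is $c>0$, independent of $s$
and of $z\in Z$, such that
\begin{equation}\label{Edecay}
\dim(V/T^{k_1}V)_m\le e^{-cs}\dim V_m\qquad(m\ge\nu'+k_0d).
\end{equation}
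Here $V$ is any $M$-module generated in degree $0$, and $T$ is generated by $K$
elements of $M_d$ that are generic with respect to $V$.

\smallskip\noindent{\em The new block.}
Fix an integer $L\ge2$ with $Lc\eta>\log d$. Let $\Omega=(\ZZ/2)^L$ and
$q=2^L$. Let $Q=\bigotimes_{y\in\Omega}M^{(y)}$ be a product of $q$ copies of
$M$. For $j=1,\dots,L$ in turn, and for $y\in\Omega$ in a fixed order, choose
elements $t_{y,j,1},\dots,t_{y,j,K}\in M^{(y)}_d$. They are taken generic with
respect to finitely many modules, which appear below and depend only on the
earlier choices and on $z\in Z$. Let $T_{y,j}$ be the ideal they generate, and
put $\ft_j=\sum_yT_{y,j}$. Define
$$
\widetilde M=Q\Big/\Bigl(\,\sum_{j=1}^L t_{y+{\bf e}_j,\,j,\,i}\;:\;
y\in\Omega,\ 1\le i\le K\Bigr).
$$
This block has $qs$ variables and at most $(\alpha+\kappa)qs$ equations. Fix
$z\in Z$ and put $k=\lfloor(1-2\eta)qk_1\rfloor$. We shall prove that
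\begin{equation}\label{Egoal}
\mu_z(\widetilde M)\le q\nu-(1-\eta)dk+O(1).
\end{equation}
This implies the proposition, since $(1-\eta)^2(1-2\eta)\ge1-4\eta$ and $\delta$
is arbitrary.

Consider the multigraded algebras $Q_j=Q/(\ft_1^k+\dots+\ft_j^k)$, with $Q_0=Q$.
Call $y$ {\em low} in a multidegree ${\bf m}=(m_y)$ if $m_y<\nu'+k_0d$.

\smallskip\noindent{\em Claim 1. If at most $\eta q$ indices are low in
${\bf m}$, then $(Q_L)_{\bf m}=0$.}

Starting from $Q_{j-1}$, take associated graded modules with respect to the
ideals $T_{y,j}$, one $y$ after another. This gives pieces indexed by tuples of
orders $(o_y)_{y\in\Omega}$. A piece with $\sum o_y\ge k$ is represented by
elements of $\ft_j^k$. Hence $\dim(Q_j)_{\bf m}$ is at most the total dimension,
in multidegree ${\bf m}$, of the pieces with $\sum o_y<k$. Each of these has
$o_y<k_1$ for more than $2\eta q$ indices, so for more than $\eta q$ indices
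that are not low.

When the turn of $y$ comes, the $y$-slices of the pieces obtained so far are
$M^{(y)}$-modules generated in degree $0$. They depend only on earlier choices,
so (\ref{Edecay}) applies to them. Consequently, for a set $J$ of indices that
are not low, the pieces with $o_y<k_1$ for all $y\in J$ make up a fraction at
most $e^{-cs|J|}$ of the dimension. Summing over $J$ gives
$$
\dim(Q_j)_{\bf m}\le2^qe^{-c\eta sq}\dim(Q_{j-1})_{\bf m}.
$$
Therefore $\dim(Q_L)_{\bf m}\le(2^Le^{-Lc\eta s}d^s)^q<1$ for large $s$.

\smallskip\noindent{\em Claim 2. Every quotient $A$ of $Q_L$ satisfies
$\av_{z_2}(A)\le q\nu-dk$.}

By (F2) we may assume $A$ multigraded. Draw a basis element with weights
$z_2^{\deg}$. By (\ref{Eexp}) at $z_3$, applied to the slices, the probability
that $m_y=\lceil\nu\rceil+i$ is at most $P(z_2/z_3)^i$. So $\max\{m_y-\nu,0\}$
has mean $O(\log s)$. By Claim~1, more than $\eta q$ indices are always low.
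Hence
$$
\av_{z_2}(A)\le q\nu-\eta q(\nu-\nu'-k_0d)+O(\log s).
$$
The second inequality in (\ref{Ehyp}) gives
$\eta(\nu-\nu'-k_0d)\ge dk_0+\eta\delta s$. Since $qk_0\ge k$, the claim follows
for large $s$.

\smallskip\noindent{\em Proof of (\ref{Egoal}).}
Split $Q$ into two tensor factors according to the $j$-th coordinate of $y$. In
each new equation of $\widetilde M$, the $j$-th term lies in one factor and all
other terms lie in the other. So in $\widetilde M$ the generators of $\ft_j$
belong to the images of both factors. By Lemmas~\ref{Lshared}
and~\ref{Ltensor}(a), every quotient $A'$ of $\widetilde M$ satisfies
\begin{equation}\label{Ecut}
\av_{z_2}(A')+dk\,\frac{|\ft_j^kA'|_{z_2}}{|A'|_{z_2}}\le q\nu
\qquad(j=1,\dots,L).
\end{equation}
Let $A$ be a quotient of $\widetilde M$, and let $m^*$ maximize
$z_1^m\dim A_m$. Then
$$
\av_z(A)\le m^*+\sum_{i\ge1}i(z/z_1)^i=m^*+O(1).
$$
Put $A^{(0)}=A/A_{>m^*}$ and $C'=\eta^{-L}\sum_{i\ge1}i(z_1/z_2)^i$. By the
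choice of $m^*$, every quotient $A'$ of $A^{(0)}$ with
$|A'|_{z_2}\ge\eta^L|A^{(0)}|_{z_2}$ has $\av_{z_2}(A')\ge m^*-C'$.

Suppose that $m^*-C'>q\nu-(1-\eta)dk$. Define
$A^{(j)}=A^{(j-1)}/\ft_j^kA^{(j-1)}$. By induction on $j$, inequality
(\ref{Ecut}) for $A^{(j-1)}$ gives $|A^{(j)}|_{z_2}\ge\eta|A^{(j-1)}|_{z_2}$.
Hence $\av_{z_2}(A^{(L)})\ge m^*-C'>q\nu-dk$. But $A^{(L)}$ is a quotient of
$Q_L$, which contradicts Claim~2. So $m^*\le q\nu-(1-\eta)dk+C'$, and
(\ref{Egoal}) follows.
\end{proof}

Note that $\kappa$ does not depend on $L$ or on the size of the block. So any
density can be reached in finitely many steps.

\begin{proposition}\label{Pblock}
For $\alpha>1$ and $\eps>0$, there is a block with $s$ variables and at most
$\alpha s$ equations whose top degree is at most $(\tau_d(\alpha,1)+4\eps)s$.
\end{proposition}

\begin{proof}
Write $\tau=\tau_d(\alpha,1)\ge0$ and $h(z)=\av_z(\KK[x]/(x^d))$. Then
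$0\le h\le d$, and $h=\psi_1-\psi_d$ on $(0,1)$. The block $\KK[x]/(x^d)$ shows
that $h$ is attainable at density $1$. Put
$$
Y^*(z)=\min\Bigl\{\frac{z^d}{1-z^d},\frac2{\alpha-1}\Bigr\}\quad(z<1),\qquad
Y^*(z)=\frac2{\alpha-1}\quad(z\ge1).
$$
Then $h-(\alpha-1)dY^*\le\tau$ everywhere. The function $Y(z)=Y^*(z/\omega^2)$
satisfies the first inequality in (\ref{Ehyp}). The nondecreasing function
$\sigma=(1-4\eta)dY$ tends uniformly to $dY^*$ as $\eta\to0$. Fix $\eta$ so
that $h-(\alpha-1)\sigma\le\tau+\eps$.

Let $z^*=d^{1/\eps}$ and $\gamma=\eps/\log(1+z^*)$. For $\theta\ge0$, define
$$
u_\theta(z)=\gamma\log(1+z)+\max_{0\le w\le z}\bigl(h(w)-\theta\sigma(w)\bigr),
$$
where $h(0)=\sigma(0)=0$. The difference $u_\theta(z)-u_\theta(z/\omega)$ is at
least $\gamma\log\frac{1+z}{1+z/\omega}$, hence at least a positive constant
times $\min\{z,1\}$. Also, $Y(z)$ is at most a constant times $\min\{z,1\}$. So
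for small $\kappa$ the second inequality in (\ref{Ehyp}) holds for every
$u_\theta$. Choose such a $\kappa$ with $(\alpha-1)/\kappa$ an integer.

We have $u_0\ge h$. Since $\sigma$ is nondecreasing, we also have
$u_{\theta+\kappa}\ge u_\theta-\kappa\sigma$. Repeated use of
Proposition~\ref{Pstep} shows that $u_{\alpha-1}$ is attainable at density
$\alpha$. This gives a block $M$ with $\av_{z^*}(M)\le(\tau+3\eps)s$. Let $t$ be
its top degree. A distribution on $\dim M$ points has entropy at most
$\log\dim M$, so
$$
t\log z^*\le\log|M|_{z^*}\le\av_{z^*}(M)\log z^*+\log\dim M .
$$
Finally, $\log\dim M\le s\log d=\eps s\log z^*$.
\end{proof}

We need this bound uniformly in $d$, and also for higher Koszul homology. The
following properties of $\tau_d$ will be used.
\begin{itemize}
\item It is convex, homogeneous of degree $1$, nondecreasing in $s$ and
nonincreasing in $N$.
\item Since $0\le\psi_1-\psi_d\le d$, we have $0\le\tau_d(N,s)\le dN$, and
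$\tau_d(N-a,s-a)\le\tau_d(N,s)$ for $0\le a\le s$.
\item By convexity, $\tau_d(1,\cdot)/d$ is $(1/\delta)$-Lipschitz on
$[0,1-\delta]$.
\item The ratio $\tau_d/d$ is nondecreasing in $d$. Indeed, for $z=e^{-c/d}$ we
have $\psi_d/d=1/(e^c-1)$, whereas $\psi_1/d=1/(d(e^{c/d}-1))$ increases
with $d$.
\end{itemize}
Koszul complexes are graded so that their exterior generators have degree $d$.

\begin{theorem}\label{Tkoszul}
Given $\delta,\eps>0$ and an integer $B\ge0$, there is $N_0$ with the following
property. Let $d\ge2$, $N\ge N_0$ and $0\le s\le(1-\delta)N$. Then the Koszul
homology of a generic sequence $f$ of $N$ forms of degree $d$ in $s$ variables
satisfies
$$
H_p(f)_m=0\qquad\text{for all }p\le B\text{ and }m>\tau_d(N,s)+\eps dN .
$$
\end{theorem}

\begin{proof}
Forms without a common projective zero have no Koszul homology in degrees
$m>dN$. Indeed, the associated complex of sheaves is exact, and in such degrees
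its terms have no higher cohomology. So only finitely many degrees matter, and
by semicontinuity it suffices to exhibit one system. It also suffices to obtain
an error bounded by a fixed multiple of $\eps dN$. Let $t_d(N,s)$ be the top
degree of $H_0(f)$ for generic $f$.

\smallskip\noindent{\em The case $B=0$, with $d$ fixed.}
If $s\le\eps N$, use the powers of the variables. Otherwise $N/s$ lies in a
compact subset of $(1,\infty)$. For small $\eps'>0$, there is a finite set of
densities $\alpha>1$ such that $\alpha+\eps'\le N/s\le\alpha+2\eps'$ always
holds for one of them. Take as many copies of the corresponding block of
Proposition~\ref{Pblock} as fit into $s$ variables. Add the $d$-th powers of the
boundedly many remaining variables. For large $N$ this uses at most $N$
equations. The continuity of $\tau_d(\cdot,1)$ gives the assertion.

\smallskip\noindent{\em The case $B=0$, for all $d$.}
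Fix an integer $d_0\ge\max\{2,1/\eps\}$. The previous case covers $d<d_0^2$.
For larger $d$, write $d=kd_0+\rho$ with $0\le\rho<d_0$, so that
$k,\rho\le\eps d$. Substituting $x_i^k$ for $x_i$ gives
$$
t_{kd_0}(N,s)\le k\,t_{d_0}(N,s)+ks .
$$
Now take $f_i=g_i\ell_i^\rho$, with generic $g_i$ of degree $kd_0$ and generic
linear forms $\ell_i$. For any homogeneous ideal $J$ of the polynomial ring $S$,
the module $S/(J,g\ell^\rho)$ has a filtration by quotients of $S/(J,g)$ and of
$S/(J,\ell)$, shifted by at most $\rho$. Applying this to each $f_i$ gives
$$
t_d(N,s)\le\rho N+\max_{0\le a\le s}t_{kd_0}(N-a,s-a).
$$
Here $N-a\ge\delta N$ and $s-a\le(1-\delta)(N-a)$. So the previous case for
$d_0$ and the properties of $\tau_d$ yield
$t_d(N,s)\le\tau_d(N,s)+3\eps dN$ for large $N$.

\smallskip\noindent{\em The case $B>0$.}
Split the forms and the variables, as evenly as possible, into
$G=\lceil B/\eps\rceil$ groups of sizes $N_i$ and $s_i$. Take the forms of each
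group generic in the variables of that group. By the K\"unneth formula, $H_p$ is
a sum of tensor products of homology modules of the groups. At most $p$ factors
have positive homological index. So for $p\le B$ the top degree of $H_p$ is at
most
$$
\sum_{i=1}^G t_d(N_i,s_i)+Bd\lceil N/G\rceil .
$$
Apply the case $B=0$ with $\delta/2$ to each group. By homogeneity and the
Lipschitz property, this bound is at most $\tau_d(N,s)+3\eps dN$ for large $N$,
uniformly in $d$.
\end{proof}

\section{Homogeneous Sylvester-type formulae}\label{Shom}

In this section $r=1$, $d\ge2$ and $S=\KK[x_0,\dots,x_n]$. Let
$m_0=(n+1)(d-1)+1$ be Macaulay's degree. Given integers
$0\le j_1\le\dots\le j_B\le n$ and $t_1,\dots,t_B\ge0$, define
\begin{equation}\label{Esets}
\begin{aligned}
C&=\{x^a:\ |a|=m_0,\ \ a_1+\dots+a_{j_b}\le t_b\ \text{ for }b=1,\dots,B\},\\
E&=\{x^a:\ |a|=m_0-d,\ \ a_1+\dots+a_{j_b}\le t_b-d\ \text{ for }b=1,\dots,B\}.
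\end{aligned}
\end{equation}
Clearly $E\cA\subset C$. For a finite sequence $f$ of forms of degree $d$, let
$f^{(b)}$ be the sequence in $\KK[x_1,\dots,x_{j_b}]$ obtained by setting all
other variables to zero.

\begin{proposition}\label{Ptrunc}
Suppose that $H_p(f^{(b)})_m=0$ for all $b$, all $p\le B$ and all $m>t_b$. Then
the natural map $\sg C/\sum_if_i\sg E\to(S/(f))_{m_0}$ is bijective.
\end{proposition}

\begin{proof}
Put $f^{(B+1)}=f$, a sequence in $S$. Define the {\em $c$-th weight} of a basis
element $x^a\otimes{\bf e}_I$ of a Koszul complex to be
$a_1+\dots+a_{j_c}+d|I|$. The differential does not increase weights. For
$0\le c<b\le B+1$, consider the part of degree $m$ of the Koszul complex of
$f^{(b)}$. Let $K(b,c,m)$ be its subcomplex spanned by the basis elements whose
$i$-th weight is at most $t_i$ for all $i\le c$.

Let $1\le c<b$, and filter $K(b,c-1,m)/K(b,c,m)$ by the $c$-th weight. On the
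graded pieces only the terms of $f^{(c)}$ survive in the differential. So the
piece of weight $m'$, where $m'>t_c$, is a direct sum of copies of
$K(c,c-1,m')$. There is one copy for each monomial of degree $m-m'$ in the
remaining variables.

We prove by induction on $c\le B$ that
\begin{equation}\label{Eind}
H_p\bigl(K(c,c-1,m)\bigr)=0\qquad\text{for }m>t_c,\ p\le B+1-c .
\end{equation}
This vanishing holds for $K(c,0,m)$ by hypothesis. For $1\le i<c$, the quotient
$K(c,i-1,m)/K(c,i,m)$ has $H_{p+1}=0$, by the filtration above and (\ref{Eind})
for $i$. So the vanishing of $H_p$ passes from $K(c,i-1,m)$ to $K(c,i,m)$, and
(\ref{Eind}) follows.

By (\ref{Eind}), every quotient $K(B+1,c-1,m_0)/K(B+1,c,m_0)$ has $H_0=H_1=0$.
Hence the inclusion $K(B+1,B,m_0)\subset K(B+1,0,m_0)$ induces an isomorphism on
$H_0$. This is the assertion.
\end{proof}

We now choose the parameters. The ratio
$$
\beta(z)=\frac{\psi_d'(z)}{\psi_1'(z)}
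=\frac{d^2}{\bigl(z^{(1-d)/2}+z^{(3-d)/2}+\dots+z^{(d-1)/2}\bigr)^2}
$$
increases on $(0,1)$. Therefore the supremum defining $\tau_d(n,n\beta(z))$ is
attained at $z$. Moreover, for $c>0$ and all $d\ge2$,
\begin{equation}\label{Ebeta}
\beta(e^{-c/d})=\Bigl(\frac{d\sinh(c/2d)}{\sinh(c/2)}\Bigr)^2
\le\frac1{\cosh^2(c/4)}<1 .
\end{equation}

\begin{definition}\label{Dstair}
Let $1/\delta\ge2$ be an integer and $B=\delta^{-5}-\delta^{-3}$. Put
$\lambda_b=(\delta^{-1}-(b-1)\delta^4)/d$ for $1\le b\le B+1$, so that
$\lambda_{B+1}=\delta/d$. Let $C_\delta$ and $E_\delta$ be the sets
(\ref{Esets}) given by
$$
j_b=\lfloor n\,\beta(e^{-\lambda_b})\rfloor,\qquad
t_b=\lfloor\tau_d(n,j_b)+\delta^2dn\rfloor\qquad(1\le b\le B).
$$
\end{definition}

\begin{lemma}\label{Lcount}
If $n\ge\delta^{-3}$, then $|E_\delta|\le|C_\delta|\le e^{6\delta n}d^n$.
\end{lemma}

\begin{proof}
The first inequality holds because $x_0^dE_\delta\subset C_\delta$. Put $j_0=0$,
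$j_{B+1}=n$ and
$$
F_j(\lambda)=n\log(1-e^{-d\lambda})-j\log(1-e^{-\lambda}).
$$
Give $x_i$ the weight $\lambda_b$ if $j_{b-1}<i\le j_b$, and give $x_0$ weight
$0$. By summation by parts and $m_0\le2dn$, every monomial in $C_\delta$ has
weight at most $\sum_{b\le B}(\lambda_b-\lambda_{b+1})t_b+2\delta n$. Such a
monomial is determined by $a_1,\dots,a_n$. Summing $\exp(-\text{weight})$ over
all monomials in $x_1,\dots,x_n$ therefore gives
\begin{equation}\label{Echer}
\log|C_\delta|\le\sum_{b=1}^B(\lambda_b-\lambda_{b+1})t_b+2\delta n
+\sum_{b=1}^{B+1}\bigl(F_{j_b}(\lambda_b)-F_{j_{b-1}}(\lambda_b)\bigr).
\end{equation}

We have $-F_j'(\lambda)=j\psi_1(e^{-\lambda})-n\psi_d(e^{-\lambda})$. For
$\lambda\ge\delta/d$ and $0\le j\le n$, we also have
$\psi_1(e^{-\lambda})\le d/\delta$ and
$$
|F_j''(\lambda)|=\Bigl|\frac j{4\sinh^2(\lambda/2)}
-\frac{nd^2}{4\sinh^2(d\lambda/2)}\Bigr|\le\frac n{\lambda^2}
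\le\frac{nd^2}{\delta^2}.
$$
The choice of $j_b$ gives
$\tau_d(n,j_b)\le\tau_d(n,n\beta(e^{-\lambda_b}))\le-F'_{j_b}(\lambda_b)+d/\delta$.
Hence $t_b\le-F_{j_b}'(\lambda)+3\delta^2dn$ for all
$\lambda\in[\lambda_{b+1},\lambda_b]$. Integrating,
$$
(\lambda_b-\lambda_{b+1})t_b\le F_{j_b}(\lambda_{b+1})-F_{j_b}(\lambda_b)
+3\delta^2dn(\lambda_b-\lambda_{b+1}).
$$
Now (\ref{Echer}) telescopes to
$\log|C_\delta|\le F_n(\lambda_{B+1})-F_0(\lambda_1)+5\delta n$. Finally,
$$
F_n(\lambda)=n\log(1+e^{-\lambda}+\dots+e^{-(d-1)\lambda})\le n\log d,\qquad
-F_0(\lambda_1)=-n\log(1-e^{-1/\delta})\le\delta n .\qedhere
$$
\end{proof}

\begin{theorem}\label{Thom}
For every $\delta$ as in Definition~\ref{Dstair}, there is $n_0$ such that for
all $n\ge n_0$ and all $d\ge2$ the set $E_\delta$ is admissible. Its Sylvester
matrix is a submatrix of Macaulay's rectangular matrix, with
$|C_\delta|\le e^{6\delta n}d^n$ rows.
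\end{theorem}

\begin{proof}
Let $f_0,\dots,f_n$ be generic; so are their restrictions. By (\ref{Ebeta}), the
ratios $j_b/n$ are bounded away from $1$, uniformly in $d$. Apply
Theorem~\ref{Tkoszul} with $\eps=\delta^2/2$, both for $N=n$ and for $N=n+1$,
and recall that $\tau_d(n+1,j)\le\tau_d(n,j)$. For large $n$, both sequences
$(f_0,\dots,f_n)$ and $(f_1,\dots,f_n)$ satisfy the hypothesis of
Proposition~\ref{Ptrunc}. They are regular sequences, whose quotient rings have
dimension $0$ and $d^n$ respectively in degree $m_0$.

Hence $\sg{C_\delta}=\sum_{i\ge0}f_i\sg{E_\delta}$, and
$\sum_{i\ge1}f_i\sg{E_\delta}$ has codimension $d^n=D$ in it. The first equality
shows that $E_\delta\cA=C_\delta$, which is nonempty because it contains
$x_0^{m_0}$. It also shows that $D$ of the elements $f_0x^a$, with
$x^a\in E_\delta$, span a complement. The size is bounded by
Lemma~\ref{Lcount}.
\end{proof}

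\section{Multihomogeneous Sylvester-type formulae}\label{Smulti}

We return to an arbitrary type. Let $\cA_k$ be the set of monomials of degree
$d_k$ in the $k$-th group of variables. Put $p_k=l_{k+1}+\dots+l_r$ and
$p=(p_1,\dots,p_r)$, so that $p_0=n$, $p_r=0$ and
\begin{equation}\label{Emultinom}
\prod_{k=1}^r\binom{l_k+p_k}{l_k}=\binom n{l_1,\dots,l_r}.
\end{equation}
Let $\cP$ be the multigraded polynomial ring in new variables $y_{k,i}$, where
$1\le k\le r$ and $0\le i\le l_k$. We use the multilinear case of
\cite[Thm.~2]{StZe}; see also \cite[Thm.~4.1 and Def.~5.2]{DiEm}. It states that,
for multilinear forms $\varphi_0,\dots,\varphi_n$, the Sylvester map
\begin{equation}\label{Esz}
\cP_p^{\,n+1}\longrightarrow\cP_{p+(1,\dots,1)}
\end{equation}
is square and its determinant is their resultant.

\begin{proposition}\label{Pprod}
Let $E_k$ be admissible for the type $(l_k;d_k)$, for $k=1,\dots,r$. Then
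$E=\prod_kE_k\cA_k^{p_k}$ is admissible for the type
$(l_1,\dots,l_r;d_1,\dots,d_r)$. Moreover,
$|E_k\cA_k^{p_k}|\le\binom{l_k+p_k}{l_k}|E_k|$.
\end{proposition}

\begin{proof}
Let $g_{k,0},\dots,g_{k,l_k}$ and $E_k'\subset E_k$ be as in
Definition~\ref{Dadm}. By induction on $j$, the space $\sg{E_k\cA_k^j}$ is
spanned by the products of an element of $E_k$ with a monomial of degree $j$ in
the $g_{k,i}$. This gives the last assertion. Let $y_{k,i}$ act as
multiplication by $g_{k,i}$, and put $V=\sg{\prod E_k}$ and
$V'=\sg{\prod E_k'}$. Then $\sg E=\cP_pV$ and
$\sg{E\cA}=\cP_{p+(1,\dots,1)}V$.

Define $\varphi_j$ by
$\sum_{j=0}^n\varphi_jt^j=\prod_k\sum_iy_{k,i}t^i$, and let
$f_j=\varphi_j(g)\in\sg\cA$. A product of nonzero polynomials in $t$ is nonzero.
So the $\varphi_j$ have no common root, and (\ref{Esz}) is bijective. We claim
that
\begin{equation}\label{Espan}
\sg{E\cA}=f_0\,\cP_pV'+\sum_{j\ge1}f_j\sg E .
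\end{equation}
Give $y_{k,i}$ weight $i$, so that $\varphi_j$ has weight $j$. Let $U_w$ be the
span of the spaces $y^aV$, where $y^a\in\cP_{p+(1,\dots,1)}$ has weight at least
$w$. By (\ref{Esz}), a monomial $y^a$ of weight $w$ is congruent modulo
$\varphi_1,\dots,\varphi_n$ to $\varphi_0\chi$, with $\chi\in\cP_p$ of weight
$w$. Now $\varphi_0=\prod_ky_{k,0}$, and
$$
g_{k,0}\sg{E_k}\subset g_{k,0}\sg{E_k'}+\sum_{i\ge1}g_{k,i}\sg{E_k}.
$$
Hence $\varphi_0\chi V\subset f_0\chi V'+U_{w+1}$. Descending induction on $w$
proves (\ref{Espan}).

By (\ref{Emultinom}), $\dim\cP_pV'\le D$. So the quotient of $\sg{E\cA}$ by
$\sum_{j\ge1}f_j\sg E$ has dimension at most $D$ and is spanned by $f_0E$. This
provides the subset $E'$.
\end{proof}

\begin{theorem}\label{Tmain}
For every $\eps>0$ there is a constant $c_\eps$ with the following property.
Every type $(l_1,\dots,l_r;d_1,\dots,d_r)$ has an admissible set $E$ such that
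$$
\deg R\ \le\ |E\cA|\ \le\ (n+1)|E|\ \le\ c_\eps\,e^{\eps n}D .
$$
The pure Sylvester matrix (\ref{Esyl}) is then generically surjective, and $R$
is the greatest common divisor of its maximal minors. One of these minors is $R$
times a nonzero polynomial that does not involve $f_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Ladm}, only the last inequality needs proof. By
Theorem~\ref{Thom}, there is $n_0$ such that for $l_k\ge n_0$ we can choose an
admissible $E_k$ with $|E_k|\le e^{\eps l_k/2}d_k^{l_k}$. If $d_k=1$, the set
$E_k=\{1\}$ has this property. For $l_k<n_0$, let $E_k$ be Macaulay's set of
Example~\ref{Emac}. In that case
$$
|E_k\cA_k^{p_k}|=\binom{(l_k+p_k)d_k}{l_k}
\le\frac{d_k^{l_k}(l_k+p_k)^{l_k}}{l_k!}
\le d_k^{l_k}\binom{l_k+p_k}{l_k}\Bigl(\frac{p_{k-1}+1}{p_k+1}\Bigr)^{n_0}.
$$
The ratios $(p_{k-1}+1)/(p_k+1)$ are at least $1$, and their product over all
$k$ is $n+1$. So Proposition~\ref{Pprod} and (\ref{Emultinom}) give an
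admissible $E$ with $|E|\le(n+1)^{n_0}e^{\eps n/2}D$. Take
$c_\eps=\sup_n(n+1)^{n_0+1}e^{-\eps n/2}$.
\end{proof}

\section{Two examples}\label{Sex}

\subsection{Three conics}

This is a small instance of Proposition~\ref{Ptrunc}. For $n=d=2$, the resultant
has degree $12$ and Macaulay's rectangular matrix is $15\times18$. Take $B=1$
and $j_1=1$. The restricted forms are multiples of $x_1^2$, so their homology
$H_p$ lives in degrees $2p$ and $2p+1$. We may therefore take $t_1=3$. This
removes the multiplier $x_1^2$ and the row $x_1^4$, and leaves a $14\times15$
matrix. The proof of Theorem~\ref{Thom} applies, so the resultant is still the
greatest common divisor of the maximal minors.

\subsection{Systems of quadrics}

For $d=2$, the substitution $y=(1+z)/(1-z)$ in (\ref{Etau}) gives
$$
\tau_2(n,j)=\sup_{y>1}\Bigl(n-\frac j2-\frac{(n-j)y}2-\frac n{2y}\Bigr)
=\frac12\bigl(\sqrt n-\sqrt{n-j}\bigr)^2 .
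$$
Let $\delta\to0$ slowly as $n\to\infty$. The rows of our matrix are then the
monomials $x^a$ of degree $n+2$ such that
$$
a_1+\dots+a_j\le\frac12\bigl(\sqrt n-\sqrt{n-j}\bigr)^2+2\delta^2n
\qquad(j=j_1,\dots,j_B).
$$
The sizes compare as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
matrix & entries & size\\ \hline\hline
Macaulay \cite{Mac}, the optimum in \cite{DiEm} & Sylvester & $4^{n+o(n)}$\\ \hline
Jouanolou \cite{Jou}, D'Andrea--Dickenstein \cite{DADi} & hybrid &
$(3\sqrt3/2)^{n+o(n)}$\\ \hline
Theorem~\ref{Thom} & Sylvester & $2^{n+o(n)}$\\ \hline
lower bound & Sylvester & $(n+1)2^n$\\ \hline
\end{tabular}
\end{center}

\section{Further work}

Our proof gives no useful value of $c_\eps$. It would be interesting to know
whether $e^{o(n)}$ can be replaced by a polynomial in $n$. For given $n$ and
$d$, the hypothesis of Proposition~\ref{Ptrunc} can be tested on a random
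system, so valid bounds $t_b$ can be found by computation. Another problem is to
specify a nonzero maximal minor in advance, together with its extraneous factor.
Finally, one may ask for the same result for equations of different degrees, for
arbitrary unmixed supports, and in positive characteristic.

\begin{thebibliography}{99}\small

\bibitem{BFSY} M.~Bardet, J.-C.~Faug\`ere, B.~Salvy, B.-Y.~Yang, Asymptotic
behaviour of the degree of regularity of semi-regular polynomial systems,
Proc.\ MEGA 2005.

\bibitem{BDL} M.~Boij, E.~Dannetun, S.~Lundqvist, Independence of generic forms
and the Fr\"oberg conjecture, arXiv:2605.03872.

\bibitem{CaEm} J.~Canny, I.~Z.~Emiris, A subdivision-based algorithm for the
sparse resultant, J.\ ACM 47 (2000).

\bibitem{ChEm} C.~Checa, I.~Z.~Emiris, Mixed subdivisions suitable for the
Canny--Emiris formula, arXiv:2202.12034.

\bibitem{CEK} C.~Checa, I.~Z.~Emiris, C.~Konaxis, A sparse overview on sparse
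resultants, arXiv:2602.13039.

\bibitem{CKPS} N.~Courtois, A.~Klimov, J.~Patarin, A.~Shamir, Efficient
algorithms for solving overdefined systems of multivariate polynomial equations,
Proc.\ Eurocrypt 2000.

\bibitem{DADi} C.~D'Andrea, A.~Dickenstein, Explicit formulas for the
multivariate resultant, J.\ Pure Appl.\ Algebra 164 (2001).

\bibitem{DJS} C.~D'Andrea, G.~Jeronimo, M.~Sombra, The Canny--Emiris conjecture
for the sparse resultant, arXiv:2004.14622.

\bibitem{DiEm} A.~Dickenstein, I.~Z.~Emiris, Multihomogeneous resultant formulae
by means of complexes, J.\ Symbolic Comput.\ 36 (2003), arXiv:math/0304162.

\bibitem{Diem} C.~Diem, The XL-algorithm and a conjecture from commutative
algebra, Proc.\ Asiacrypt 2004.

\bibitem{EaSa} P.~Eakin, A.~Sathaye, Prestable ideals, J.\ Algebra 41 (1976).

\bibitem{ESW} D.~Eisenbud, F.-O.~Schreyer, with an appendix by J.~Weyman,
Resultants and Chow forms via exterior syzygies, J.\ Amer.\ Math.\ Soc.\ 16
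(2003).

\bibitem{EmCa} I.~Z.~Emiris, J.~Canny, Efficient incremental algorithms for the
sparse resultant and the mixed volume, J.\ Symbolic Comput.\ 20 (1995).

\bibitem{Fro} R.~Fr\"oberg, An inequality for Hilbert series of graded algebras,
Math.\ Scand.\ 56 (1985).

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, {\em
Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser,
1994.

\bibitem{Jou} J.-P.~Jouanolou, Formes d'inertie et r\'esultant: un formulaire,
Adv.\ Math.\ 126 (1997).

\bibitem{Khe} A.~Khetan, Exact matrix formula for the unmixed resultant in three
variables, arXiv:math/0310478.

\bibitem{King} A.~D.~King, Moduli of representations of finite dimensional
algebras, Quart.\ J.\ Math.\ 45 (1994).

\bibitem{Lech} C.~Lech, Inequalities related to certain couples of local rings,
Acta Math.\ 112 (1964).

\bibitem{Mac} F.~S.~Macaulay, Some formulae in elimination, Proc.\ London Math.\
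Soc.\ 35 (1902).

\bibitem{MoSo} G.~Moreno-Soc\'{\i}as, Degrevlex Gr\"obner bases of generic
complete intersections, J.\ Pure Appl.\ Algebra 180 (2003).

\bibitem{StZe} B.~Sturmfels, A.~Zelevinsky, Multigraded resultants of Sylvester
type, J.\ Algebra 163 (1994).

\bibitem{WeZe} J.~Weyman, A.~Zelevinsky, Determinantal formulas for multigraded
resultants, J.\ Algebraic Geom.\ 3 (1994).

\end{thebibliography}

\end{document}
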